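\documentclass[runningheads,a4paper]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\KK{\mathbb K}
\newcommand\NP{\mathsf{NP}}
\newcommand\SAT{\texttt{3-SAT}}
\newcommand\Res{\operatorname{Res}}

\title{The Resultant of Quadratic Forms is $\NP$-hard\\ over Every Field:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Resultant of Quadratic Forms is $\NP$-hard over Every Field}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The resultant of $N$ homogeneous polynomials in $N$ variables vanishes exactly
when they have a nontrivial common root. Grenet, Koiran and Portier proved that
testing it for zero is $\NP$-hard under deterministic reductions in any
characteristic, for low-degree polynomials with coefficients in the ground
field. We give a short proof, by one direct reduction from $\SAT$ that works
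over all fields. The only algebra it needs is that a field has no zero divisors.
The polynomials produced are quadratic and have coefficients in $\{-1,0,1\}$.
This also settles the case of degree $2$ over a finite prime field, which their
paper left open.
\end{abstract}

\section{Introduction}

A square homogeneous linear system has a nonzero solution if and only if its
determinant vanishes. Elimination theory extends this criterion to higher
degrees. Given degrees $d_1,\dots,d_N\ge1$, there is an integer polynomial
$\Res$ in the coefficients of $N$ forms of these degrees in $N$ variables, the
\emph{multivariate resultant}, with the following property~\cite{Jou91}: for
every field $\KK$ and all such forms $f_1,\dots,f_N$ over $\KK$,
\begin{equation}\label{eq:res}
\Res(f_1,\dots,f_N)=0 \iff f_1,\dots,f_N \text{ have a common root in }
\bar\KK^N\setminus\{0\},
\end{equation}
where $\bar\KK$ is an algebraic closure of $\KK$. Testing the resultant for
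zero is therefore the following problem.

\begin{definition}
A system of homogeneous polynomials is \emph{square} if it has as many
polynomials as variables. A root is \emph{nontrivial} if it is not the zero
vector. The problem $\texttt{Resultant}(\KK)$ is to decide whether a square
system with coefficients in $\KK$ has a nontrivial root over $\bar\KK$.
\end{definition}

We write $\FF_p$ for the prime field of characteristic $p$, so that
$\FF_0=\QQ$.

If the system need not be square, $\NP$-hardness is well understood. It goes
back to Koiran~\cite{Koi00}, and short proofs for quadratic forms are given
in~\cite{HL13}, \cite[Theorem~8.6]{BILPS19} and
\cite[Proposition~A.1]{BGLR24}, the last two over every field. All these
reductions produce more equations than variables. For square systems in
characteristic $0$, there is a folklore reduction from \texttt{Partition}
\cite[Theorem~1]{GKP09} and a theorem of Plaisted~\cite{Pla84} on two sparse
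polynomials of high degree.

The result for square systems in every characteristic is due to Grenet, Koiran
and Portier \cite[Theorem~5]{GKP09} (see also the journal
version~\cite{GKP13}): $\texttt{Resultant}(\FF_p)$ is $\NP$-hard under
deterministic reductions. They start from an overdetermined encoding of Boolean
equations, with a separate version for $p=2$, and pad it with new variables
that depend on a parameter $\lambda$. A determinant computation shows that the
padding creates no root if $\lambda$ has large degree over $\FF_p$. They then
construct an irreducible polynomial by Shoup's algorithm~\cite{Sho90}, add it
to the system so that $\lambda$ becomes a variable, and restore homogeneity by
giving different exponents to the padding variables. The final degrees are
linear in the input size, and they ask whether degree $2$ can be achieved
\cite[Section~3.2]{GKP09}. We know of no simpler published proof, and of no
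earlier answer to this question.

\subsection*{Main Results and Proof Techniques}

In Section~\ref{sec:hard} we show that $\texttt{Resultant}(\FF_p)$ is
$\NP$-hard under deterministic reductions, for $p$ zero or prime, already for
quadratic forms with coefficients in $\{-1,0,1\}$. This contains the main
theorem of~\cite{GKP09}, as well as their Theorems~1, 3 and~4. The only outside
result needed for the hardness of square systems is the $\NP$-hardness of
$\SAT$~\cite{GJ79}.

Our system is square from the outset, because it has one variable and one
equation for each literal and each gate of a formula. Two choices make this
possible.
\begin{itemize}
\item[(i)] We homogenize the usual gate equations $y=ab$ and $y=a+b-ab$ by
squaring their linear terms. The role of the constant $1$ is played by the
variable of the output gate, so no equation is spent on asserting that the
output is true.
\item[(ii)] We do not force the gate variables to be Boolean. The equations
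still force every false gate to be zero, and this is enough when negations
occur only at the inputs.
\end{itemize}

The ingredients have precedents. One variable per gate is Tseitin's
encoding~\cite{Tse68}, and the observation that one direction of each gate
constraint suffices in the absence of negations is that of Plaisted and
Greenbaum~\cite{PG86}. Quadratic gate equations, including ones with a squared
output, are not new either: see \cite[Lemma~1]{GKP09} and the circuit encoding
of \cite[Proposition~A.1]{BGLR24}. Those encodings keep an additional
Booleanity equation for every variable. In the non-homogeneous setting such
equations are known to be redundant at the gates (see for instance
\cite[Remark~2.3]{Gao26}), since the gate equations then compute exact values.
What is new here, as far as we know, is the combination of (i) and~(ii), which
gives a system that is both homogeneous and square.

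\section{Hardness for quadratic forms over every field}\label{sec:hard}

\subsection{A square encoding of formulas}

Let $\phi$ be a 3-CNF formula in the variables $X_1,\dots,X_n$. After
parenthesizing, we view it as a sequence of $m$ gates. Each gate is the
conjunction or the disjunction of two inputs, each input is a literal or an
earlier gate, and the last gate computes $\phi$. We may assume $m\ge1$,
replacing $\phi$ by $\phi\wedge\phi$ if necessary. The $2n$ literals and the
$m$ gates are called \emph{nodes}.

We attach the variable $x_i$ to the literal $X_i$, the variable $x_i'$ to
$\neg X_i$, and the variable $y_j$ to the $j$-th gate. The system
$\mathcal S_\phi$ consists of the equations
\begin{align}
x_i\,x_i'&=0 &&\text{for } 1\le i\le n, \label{eq:excl}\\
x_i^2+(x_i')^2&=y_m^2 &&\text{for } 1\le i\le n, \label{eq:out}\\
y_j^2&=ab &&\text{if the $j$-th gate is a conjunction}, \label{eq:and}\\
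y_j^2&=a^2+b^2-ab &&\text{if the $j$-th gate is a disjunction}, \label{eq:or}
\end{align}
where $a$ and $b$ stand for the variables of the two inputs of the $j$-th gate.
These are $2n+m$ homogeneous quadratic equations in $2n+m$ variables. All
coefficients lie in $\{-1,0,1\}$, even when $a$ and $b$ coincide.

\begin{lemma}\label{lem:main}
Let $\KK$ be any field. The system $\mathcal S_\phi$ has a nontrivial root
over $\KK$ if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Suppose that an assignment satisfies $\phi$. Set the variable of each node to
$1$ if the node is true and to $0$ if it is false. Then $y_m=1$ and
$\{x_i,x_i'\}=\{0,1\}$, so \eqref{eq:excl} and \eqref{eq:out} hold. On
$\{0,1\}$ we have $z^2=z$, $a\wedge b=ab$ and $a\vee b=a+b-ab$, so
\eqref{eq:and} and \eqref{eq:or} hold too. This root is nontrivial since
$y_m=1$.

Suppose now that $\phi$ is unsatisfiable, and take any root of
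$\mathcal S_\phi$. Declare $X_i$ true if $x_i\ne0$ and false otherwise. By
induction along the formula, \emph{the variable of every false node is zero}:
\begin{itemize}
\item if $X_i$ is false, then $x_i=0$ by definition;
\item if $\neg X_i$ is false, then $x_i\ne0$, so $x_i'=0$ by \eqref{eq:excl};
\item a false conjunction has a false input, so $y_j^2=0$ by \eqref{eq:and};
\item a false disjunction has two false inputs, so $y_j^2=0$ by \eqref{eq:or}.
\end{itemize}
The last gate is false, hence $y_m=0$. For each $i$, one of $x_i,x_i'$ is zero
by \eqref{eq:excl}, and then so is the other by \eqref{eq:out}. Equations
\eqref{eq:and} and \eqref{eq:or} now give $y_1=0,\dots,y_m=0$ in turn. The root
is therefore trivial.
\qed\end{proof}

\begin{theorem}\label{thm:main}
For every $p$, zero or prime, $\texttt{\upshape Resultant}(\FF_p)$ is
$\NP$-hard under deterministic polynomial-time many-one reductions. This holds
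already for the following restriction:
\begin{itemize}
\item[-] INPUT: $N$ quadratic forms in $N$ variables with coefficients in
$\{-1,0,1\}$.
\item[-] QUESTION: do they have a nontrivial common root over
$\overline{\FF_p}$?
\end{itemize}
\end{theorem}

\begin{proof}
The system $\mathcal S_\phi$ can be written down from $\phi$ in polynomial
time, in sparse or in dense representation. By Lemma~\ref{lem:main} with
$\KK=\overline{\FF_p}$, the map $\phi\mapsto\mathcal S_\phi$ is a reduction
from $\SAT$.
\qed\end{proof}

\subsection{An example}

The standard homogenization of $y=ab$ is $x_0y=ab$. It places no constraint on
$y$ when $x_0=0$, and so it can create roots at infinity. This obstacle to
degree reduction is illustrated in \cite[Section~2]{GKP09} on the
unsatisfiable formula $(X_1\vee X_2)\wedge\neg X_1\wedge\neg X_2$. For the same
formula, $\mathcal S_\phi$ is
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
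x_1x_1'=0, & x_1^2+(x_1')^2=y_3^2, & y_1^2=x_1^2+x_2^2-x_1x_2,\\[2pt]
x_2x_2'=0, & x_2^2+(x_2')^2=y_3^2, & y_2^2=y_1x_1',\\[2pt]
 & & y_3^2=y_2x_2'.
\end{array}
\]
If $y_3\ne0$, the last two equations show that $x_2'$, $y_2$, $x_1'$ and $y_1$
are nonzero. But then $x_1=x_2=0$, which forces $y_1=0$, a contradiction. Hence
$y_3=0$, and all seven variables vanish.

Squaring does have a cost: the gate variables no longer compute truth values.
With $a=1$ and $b=-1$, Equation~\eqref{eq:or} reads $y_j^2=3$, so in
characteristic $3$ a true gate may be zero. This is harmless, since the proof
of Lemma~\ref{lem:main} never requires a true node to be nonzero in an
arbitrary root.

\section{Final remarks}

The system $\mathcal S_\phi$ has integer coefficients and does not depend on
the field. Its resultant over $\ZZ$ can therefore take only three values.

\begin{corollary}
The integer $\Res(\mathcal S_\phi)$ is $0$ if $\phi$ is satisfiable and $\pm1$
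otherwise.
\end{corollary}

\begin{proof}
In the first case, apply Lemma~\ref{lem:main} and \eqref{eq:res} over
$\overline{\QQ}$. In the second case, apply them over $\overline{\FF_p}$ for
every prime $p$: no prime divides $\Res(\mathcal S_\phi)$.
\qed\end{proof}

The degree in Theorem~\ref{thm:main} cannot be lowered unless
$\mathsf P=\NP$, since the resultant of linear forms is a determinant. It can
be raised to any fixed $d\ge2$. In \eqref{eq:excl}--\eqref{eq:or}, replace each
square by a $d$-th power and each product $uv$ by $uv^{d-1}$; the proof of
Lemma~\ref{lem:main} is unchanged.

A gap remains between this lower bound and the known upper bounds. In
characteristic $0$ the problem is in $\mathsf{AM}$ under the generalized
Riemann hypothesis \cite{Koi96,GKP09}. Over $\QQ$ and over finite fields,
Andrews, Garg and Schost~\cite{AGS26} have placed it in the counting hierarchy
unconditionally. Our reduction does not help to close this gap, because its
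satisfiable instances always have a root in $\{0,1\}^N$.

\end{document}
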